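\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The canonical trace of an arbitrary Stanley--Reisner ring}
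\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula for the trace of the canonical module of every Stanley--Reisner ring, over any field and with no hypothesis on the simplicial complex. We deduce that this ideal always contains the cube of its radical. The cube can be replaced by the square in Krull dimension at most three, but in no higher dimension, even for shellable complexes. We also determine when the canonical trace equals its radical, and when it equals the square of its radical.
\end{abstract}

\maketitle

\section{Introduction}

For a Cohen--Macaulay graded ring $R$, the canonical trace $\tr(\omega_R)$ is an ideal whose zero set is the non-Gorenstein locus \cite[Lemma 2.1]{HHS}. For an equidimensional ring it cuts out the non-quasi-Gorenstein locus \cite{AG}. Its radical is therefore well understood. The ideal itself carries finer information, such as the nearly Gorenstein property, and is much harder to compute.

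Let $R=\kk[\Delta]$ be a Stanley--Reisner ring with graded maximal ideal $\MM$. Miyashita and Varbaro \cite[Theorem A]{MV} showed that if $R$ is Cohen--Macaulay and Gorenstein on the punctured spectrum, then $\tr(\omega_R)$ is $R$, $\MM$ or $\MM^2$, and they identified the complexes in each case. Kumashiro and Miyashita \cite{KM} extended the classification to rings that are Cohen--Macaulay only on the punctured spectrum. More recently, Miyashita \cite{Mi1} proved that the monomial generators of $\tr(\omega_R)$ always have exponents at most two. He also proved that, under Serre's condition $(S_2)$, the trace is the square of its radical if and only if $R$ is Gorenstein in codimension two. This computes the trace of normal pseudomanifolds. Miyazaki showed that the trace is radical for doubly Cohen--Macaulay complexes (see the account in \cite[Section 3]{Mi1}).

These results leave open the basic question: \emph{what is the canonical trace of a general Stanley--Reisner ring?} As far as we know, no formula was available even in the Cohen--Macaulay case. In this paper we answer the question for every complex.

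Put $d=\dim R$. We call a face with $d$ vertices a \emph{chamber} and a face with $d-1$ vertices a \emph{ridge}. A ridge is \emph{free} if it lies in exactly one chamber. A chamber $G$ \emph{lies on a cycle at} $F\subseteq G$ if $G\setminus F$ has nonzero coefficient in some element of $\widetilde H_{d-1-|F|}(\lk F;\kk)$. We write $c(B)$ for the set of cone points of $\lk B$, and $x_F=\prod_{v\in F}x_v$. A \emph{sheet at} $B$ is a connected component of the dual graph of the chambers containing $B$. Orientable sheets and admissible triples are defined in Section~\ref{s2}.

\begin{headthm}\label{A}
Let $\Delta$ be any simplicial complex and $R=\kk[\Delta]$.
\begin{itemize}
\item[(X)] The ideal $\tr(\omega_R)$ is generated by the monomials $x_Fx_B/x_C$, where $(B,\Sigma,C)$ is an admissible triple and some chamber of $\Sigma$ lies on a cycle at $F$.
\item[(Y)] If $R$ satisfies $(S_2)$, for instance if it is Cohen--Macaulay, then
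\[
\tr(\omega_R)=\left(\frac{x_F\,x_B}{x_{c(B)}}\ :\
\begin{array}{l}
\lk B\text{ is a $\kk$-orientable pseudomanifold, possibly with boundary,}\\
\text{and some facet containing $B$ lies on a cycle at $F$}
\end{array}\right).
\]
\item[(Z)] Let $M$ be a subset of a chamber that has no free ridge. The image of $\tr(\omega_R)$ in $\kk[x_v:v\in M]$ is a product of two squarefree monomial ideals. Every such product arises in this way from a shellable complex.
\end{itemize}
\end{headthm}

Part (Z) shows that the conditions on $F$ and on $B$ are independent of each other. The exponent bound for $\tr(\omega_R)$ in \cite{Mi1} is visible in (X).

Our second result compares the trace with the powers of its radical. We call a face $M$ \emph{good} if $\lk M$ has dimension $d-1-|M|$ and is the join of a (possibly empty) simplex with a $\kk$-orientable normal pseudomanifold without boundary.

\begin{headthm}\label{B}
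Let $\Delta$ be any simplicial complex, $R=\kk[\Delta]$ and $J=\sqrt{\tr(\omega_R)}$.
\begin{itemize}
\item[(X)] We have $J=(x_M: M\text{ good})$ and $J^3\subseteq\tr(\omega_R)$.
\item[(Y)] If $d\le3$, or if $\Delta$ has no free ridge, then $J^2\subseteq\tr(\omega_R)$. For every $d\ge4$ and every field there is a shellable complex with $J^2\not\subseteq\tr(\omega_R)$.
\item[(Z)] The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\tr(\omega_R)=J^2$;
\item[(2)] every ridge lies in at most two chambers, and every face at which there is an orientable sheet is good.
\end{itemize}
\end{itemize}
\end{headthm}

The theorems of \cite{MV,KM,Mi1} suggest that $J^2\subseteq\tr(\omega_R)$ might always hold. Parts (X) and (Y) disprove this and give the optimal exponent in every dimension. Part (Z) answers \cite[Question 2]{Mi1} for all complexes; \cite[Theorem B]{Mi1} is the answer under $(S_2)$. Radical traces are characterized in Corollary~\ref{radical}.

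Finally, we obtain \cite[Theorem A]{MV} with no Cohen--Macaulay hypothesis of any kind. This consequence is close to earlier work, since it can also be assembled from \cite{KM} and \cite{Mi1}.

\begin{headcor}\label{C}
We have $J\supseteq\MM$ if and only if $\tr(\omega_R)\supseteq\MM^2$, if and only if every vertex is good. Assume that this holds and $\tr(\omega_R)\ne R$. Let $\MM_i$ be the ideal generated by the vertices of the $i$th connected component $\Delta_i$ of $\Delta$. Then $\tr(\omega_R)=\sum_i\MM_i^{e_i}$, where $e_i=2$ if $\Delta_i$ is a non-$\kk$-orientable pseudomanifold and $e_i=1$ otherwise. A connected complex has trace $\MM$ if and only if it is a path with at least three edges.
\end{headcor}

\subsection*{Outline}
Section~\ref{s2} is combinatorial. Its main point is Proposition~\ref{twogood}, which builds an admissible triple from two good faces. In Section~\ref{s3} we use Gr\"abe's description of $\omega_R$ to find a basis of $\Hom_R(\omega_R,R)$ (Proposition~\ref{dual}), and we read off the trace. Section~\ref{s4} treats the powers of $J$ and completes the proofs of the results above.

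\section{Sheets and good faces of a simplicial complex}\label{s2}

Throughout, $\kk$ is a field, $\Delta$ is a simplicial complex with vertex set $[n]$, $n\ge1$, and $R=\kk[\Delta]$ has dimension $d$. For a face $F$, let $\Fac(F)$ be the set of facets containing $F$, and let $\Ch(F)\subseteq\Fac(F)$ be the set of chambers containing $F$. Put
\[
\overline F=\bigcap_{G\in\Fac(F)}G,\qquad c(F)=\overline F\setminus F .
\]
Thus $\Fac(\overline F)=\Fac(F)$. For a chamber $G$ put
\[
W(G)=\{v\in G: G\setminus\{v\}\text{ is free}\}.
\]
We abbreviate $F\cup\{v\}$ to $F+v$. Recall that $R$ satisfies $(S_2)$ if and only if $\Delta$ is \emph{normal}, that is, pure with all links strongly connected (see \cite[Proposition 11.7]{Bj} and \cite[Section 2]{MV}). Shellable complexes are Cohen--Macaulay, hence normal.

Let $[G:\rho]=\pm1$ be the coefficient of the ridge $\rho$ in the (augmented) boundary of the chamber $G$. Let $Z(F)$ be the space of $\kk$-valued functions $z$ on the facets of $\Delta$ that vanish outside $\Ch(F)$ and satisfy
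\[
\sum_{G\in\Ch(\rho)}[G:\rho]\,z(G)=0\qquad\text{for every ridge }\rho\supseteq F .
\]
Then $Z(F)\cong\widetilde H_{d-1-|F|}(\lk F;\kk)$, and $G$ lies on a cycle at $F$ exactly when $z(G)\ne0$ for some $z\in Z(F)$. If $F\subseteq F'$, restriction to $\Ch(F')$ maps $Z(F)$ to $Z(F')$. Write $\delta_G$ for the indicator function of $G$. For distinct chambers $G,G'$ containing a ridge $\rho$ we have
\begin{equation}\label{basic}
\delta_G\in Z(G),\qquad [G:\rho]\,\delta_G-[G':\rho]\,\delta_{G'}\in Z(\rho).
\end{equation}

\begin{definition}
Two chambers are \emph{adjacent} if they are distinct and share a ridge. A \emph{sheet at} a face $F$ is a connected component $\Sigma$ of $\Ch(F)$ under adjacency. The \emph{ridges of} $\Sigma$ are the ridges that contain $F$ and lie in a member of $\Sigma$.

The sheet is \emph{closed} if none of its ridges is free, that is, if $W(G)\subseteq F$ for all $G\in\Sigma$. It is \emph{orientable} if each of its ridges lies in at most two chambers and there is a function $\varepsilon:\Sigma\to\{\pm1\}\subseteq\kk$ with
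\[
[G:\rho]\,\varepsilon(G)+[G':\rho]\,\varepsilon(G')=0
\]
whenever $G,G'\in\Sigma$ are adjacent along $\rho$. Such an \emph{orientation} is unique up to sign. We extend it by zero to all facets.
\end{definition}

Thus an orientable sheet at $F$ is a $\kk$-orientable pseudomanifold, possibly with boundary, in $\lk F$. We count $\{\emptyset\}$ and two points as orientable pseudomanifolds without boundary, and one point as an orientable pseudomanifold with boundary.

\begin{lemma}\label{sheets}
Let $\Sigma$ be a sheet at $F$.
\begin{enumerate}
\item If $F'\supseteq F$, a sheet at $F'$ that meets $\Sigma$ is contained in $\Sigma$. It is closed if $\Sigma$ is closed, and orientable if $\Sigma$ is orientable.
\item We have $(\bigcap\Sigma)\setminus F\subseteq W(G)$ for all $G\in\Sigma$. In particular, $\bigcap\Sigma=F$ if $\Sigma$ is closed.
\item Suppose that $D\subseteq W(G)$ for all $G\in\Sigma$. Then $\Sigma$ is a sheet at every $F'$ with $F'\setminus D=F\setminus D$, and its orientability does not depend on $F'$.
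\item Suppose that each ridge of $\Sigma$ lies in at most two chambers. If $z\in Z(F)$ does not vanish identically on $\Sigma$, then $\Sigma$ is closed and orientable, and $z|_\Sigma$ is a nonzero multiple of an orientation. Conversely, an orientation of a closed sheet at $F$ belongs to $Z(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), let $v\in(\bigcap\Sigma)\setminus F$. A second chamber containing $G\setminus\{v\}$ would belong to $\Sigma$ and omit $v$. For (3), a non-free ridge of a member of $\Sigma$ contains $D$, so it contains $F$ if and only if it contains $F'$.

Part (4) is the usual argument, as in \cite[Lemma 2.5]{MV}. If $z(G)\neq0$, then no ridge of $G$ containing $F$ is free, and $z(G')=\pm z(G)$ for each $G'\in\Sigma$ adjacent to $G$. By connectedness, $\Sigma$ is closed and $z/z(G)$ is an orientation of it. The converse is the definition of $Z(F)$.
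\end{proof}

Since $\lk M$ is the join of the simplex on $c(M)$ with $\lk\overline M$, the definition of a good face can be restated as follows.

\begin{definition}
A face $M$ is \emph{good} if $\Fac(\overline M)$ is a closed orientable sheet at $\overline M$, and $\Fac(F)$ is a sheet at $F$ for every face $F\supseteq\overline M$.
\end{definition}

Every chamber is good, and every facet containing a good face is a chamber.

\begin{lemma}\label{good}
Let $M$ be a good face.
\begin{enumerate}
\item $c(M)=W(G)\setminus M$ for every $G\in\Fac(M)$.
\item Every face $N\supseteq M$ is good, and $\Fac(N)$ is an orientable sheet at $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in c(M)$, every facet containing $G\setminus\{v\}$ contains $v$, so $v\in W(G)$. Conversely, $W(G)\subseteq\overline M$ by closedness. This proves (1).

Put $N'=N\cup c(M)$. Then $\Fac(N)=\Fac(N')$ is a sheet at $N'$, and it is closed and orientable by Lemma~\ref{sheets}(1). Hence $\overline N=N'$ by Lemma~\ref{sheets}(2), and $N$ is good. The last assertion follows from (1) and Lemma~\ref{sheets}(3) with $D=c(M)$.
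\end{proof}

\begin{definition}\label{adm}
Let $\Sigma$ be an orientable sheet at $B$, and let $C\subseteq(\bigcap\Sigma)\setminus B$. The triple $(B,\Sigma,C)$ is \emph{admissible} if
\begin{equation}\tag{$*$}
\Fac(F\setminus C)=\Sigma'\quad\text{whenever $F\supseteq B$ and $\Sigma'\subseteq\Sigma$ is a closed sheet at $F$.}
\end{equation}
\end{definition}

By Lemma~\ref{sheets}(2), we have $C\subseteq W(G)$ for all $G\in\Sigma$. Hence $C\subseteq F$ for every $F$ occurring in $(*)$. Replacing $C$ by a subset preserves admissibility. Condition $(*)$ only matters for non-normal complexes:

\begin{lemma}\label{normal}
If $\Delta$ is normal, the admissible triples are the triples $(B,\Fac(B),C)$ such that $\lk B$ is a $\kk$-orientable pseudomanifold, possibly with boundary, and $C\subseteq c(B)$.
\end{lemma}

\begin{proof}
The only sheet at a face $F$ is $\Fac(F)$. If $F\supseteq B$ and $C\subseteq c(B)$, then $F\setminus C\supseteq B$, so $\Fac(F\setminus C)=\Fac(F)$. Thus $(*)$ holds automatically.
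\end{proof}

The next proposition is the source of the exponent $3$ in Theorem~\ref{B}.

\begin{proposition}\label{twogood}
Let $M_1,M_2$ be good faces such that $N=M_1\cup M_2$ is a face. Put $D=c(M_1)\cup c(M_2)$ and $B=N\setminus D$. Then $(B,\Fac(N),c(M_1))$ is admissible. In particular, $(M,\Fac(M),c(M))$ is admissible for every good face $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{good}, $\Fac(N)$ is an orientable sheet at $N$, and $D\subseteq W(G)$ for all $G\in\Fac(N)$. By Lemma~\ref{sheets}(3), $\Fac(N)$ is an orientable sheet at $B$. All its members contain $c(M_1)$, which is disjoint from $B$.

Let $\Sigma'\subseteq\Fac(N)$ be a closed sheet at $F\supseteq B$. Closedness gives $D\subseteq F$, so $N\subseteq F$ and $M_1\subseteq F\setminus c(M_1)$. Hence $\Fac(F\setminus c(M_1))=\Fac(F)$. This set is a single sheet at $F$ by Lemma~\ref{good}(2), so it equals $\Sigma'$.
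\end{proof}

We close the section with a variant of \cite[Proposition 2.8]{MV}. For a sheet $\Sigma$ at $F$, put $V(\Sigma)=(\bigcup\Sigma)\setminus F$.

\begin{lemma}\label{constant}
Let $\Sigma$ be a sheet at $F$, and suppose that $F+v$ is good for every $v\in V(\Sigma)$. Then either $W(G)\setminus F$ is independent of $G\in\Sigma$, or $|F|=d-2$ and the sets $G\setminus F$, $G\in\Sigma$, form a path with at least three edges.
\end{lemma}

\begin{proof}
Put $r=d-|F|$. If $r\le1$, then either $|\Sigma|=1$ or all the sets $W(G)\setminus F$ are empty.

If $r=2$, the sets $G\setminus F$ form a connected graph. Its degrees are at most two, because a good ridge lies in at most two chambers. For a cycle, or a path with at most two edges, $W(G)\setminus F$ is constant.

Let $r\ge3$, let $G,G'\in\Sigma$ be adjacent, and let $w\in W(G)\setminus F$. Choose $v\in(G\cap G')\setminus(F+w)$. Lemma~\ref{good}(1) gives $w\in c(F+v)\subseteq W(G')$. The claim follows by connectedness.
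\end{proof}

\section{The canonical trace of Stanley--Reisner rings}\label{s3}

We use the $\ZZ^n$-grading. We write $\supp a=\{i:a_i\ne0\}$ for $a\in\ZZ^n$, and $e_F$ for the indicator vector of $F$. The canonical module is $\omega_R=\Ext_S^{n-d}(R,S(-e_{[n]}))$, where $S=\kk[x_1,\dots,x_n]$. The following theorem holds for every complex; see also \cite[Theorem 3.1]{MV}.

\begin{theorem}[Gr\"abe \cite{Gr}]
We have $[\omega_R]_a\cong Z(\supp a)$ if $a\in\NN^n$ and $\supp a\in\Delta$, and $[\omega_R]_a=0$ otherwise. Under these isomorphisms, multiplication by $x_i$ is the restriction map $Z(\supp a)\to Z(\supp a+i)$.
\end{theorem}

As in the proofs of \cite[Proposition 3.9]{MV} and \cite[Theorem B]{Mi1}, we realize homomorphisms $\omega_R\to R$ as multiplications in a larger ring. Put
\[
Q=\prod_{G\text{ facet}}R_{x_G}=\prod_{G\text{ facet}}\kk[x_v^{\pm1}:v\in G].
\]
An element of $Q$ of degree $m$ has the form $fx^m$, where $f$ is a $\kk$-valued function on the facets that vanishes outside $\Fac(\supp m)$. The ring $R$ embeds in $Q$, and
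\begin{equation}\label{inR}
0\ne fx^m\in R\iff m\in\NN^n\text{ and $f$ is a nonzero constant on }\Fac(\supp m).
\end{equation}
By Gr\"abe's theorem, we may identify $\omega_R$ with the $R$-submodule $\bigoplus_{a\in\NN^n}Z(\supp a)\,x^a$ of $Q$.

The next proposition is the key step. Bases indexed by connected components also occur in the Artinian monomial case \cite{GHHM,Mi2}.

\begin{proposition}\label{dual}
Let $b\in\ZZ^n$, and put $B=\{i:b_i>0\}$ and $C=\{i:b_i<0\}$.
\begin{enumerate}
\item If some $b_i<-1$, then $\Hom_R(\omega_R,R)_b=0$. Otherwise this space has a basis consisting of the multiplications by $\varepsilon_\Sigma x^b$, where $\Sigma$ runs over the sheets at $B$ such that $(B,\Sigma,C)$ is admissible, and $\varepsilon_\Sigma$ is a fixed orientation of $\Sigma$.
\item Let $\varepsilon_\Sigma x^b$ be one of these basis elements. Let $a\in\NN^n$ have support $F$, and let $z\in Z(F)$ not vanish identically on $\Sigma$. Then $C\subseteq F$, and $\varepsilon_\Sigma x^b\cdot zx^a$ is a nonzero multiple of $x^{a+b}$. Moreover, $\Fac((F\cup B)\setminus C)$ is a closed orientable sheet at $F\cup B$, contained in $\Sigma$, on which $z$ is nowhere zero.
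\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi:\omega_R\to R$ be nonzero of degree $b$. For a facet $G$, the localization $(\omega_R)_{x_G}$ is $R_{x_G}$ if $G$ is a chamber, and is zero otherwise. Localizing $\phi$ at each $x_G$, we see that $\phi$ is multiplication by some $\lambda x^b\in Q$, where the support $U$ of $\lambda$ is contained in $\Ch(B\cup C)$.

Evaluating $\phi$ at $\delta_Gx_G$ with $G\in U$, we get $b_i\ge-1$ for all $i$ from \eqref{inR}. Now let $F\supseteq B$ and $z\in Z(F)$ satisfy $\lambda z\ne0$. Applying \eqref{inR} to $\phi(zx_F)=\lambda z\,x^{e_F+b}$, we get
\begin{equation}\label{key}
C\subseteq F,\text{ and $\lambda z$ is a nonzero constant on }\Fac(F\setminus C).
\end{equation}

Let $G\in U$, and let $G'$ be adjacent to $G$ along a ridge $\rho\supseteq B$. Apply \eqref{key} to the element of $Z(\rho)$ given in \eqref{basic}. We find that no third chamber contains $\rho$, that $G'\in U$, and that
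\[
[G:\rho]\,\lambda(G)+[G':\rho]\,\lambda(G')=0 .
\]
Therefore $U$ is a union of orientable sheets at $B$, and on each of them $\lambda$ is a nonzero multiple of an orientation.

Let $\Sigma\subseteq U$ be one of these sheets. Its members contain $C$. If $\Sigma'\subseteq\Sigma$ is a closed sheet at $F\supseteq B$, its orientation $z$ lies in $Z(F)$, and $\lambda z$ has support $\Sigma'$. By \eqref{key}, $\Fac(F\setminus C)=\Sigma'$. So $(B,\Sigma,C)$ is admissible, and $\phi$ is a linear combination of the stated elements.

Conversely, suppose that all $b_i\ge-1$ and that $(B,\Sigma,C)$ is admissible. Let $a,F,z$ be as in (2), and put $F'=F\cup B$. Choose $G\in\Sigma$ with $z(G)\ne0$, and let $\Sigma'\subseteq\Sigma$ be the sheet at $F'$ containing $G$. Apply Lemma~\ref{sheets}(4) to the restriction of $z$ to $\Ch(F')$. It shows that $\Sigma'$ is closed and that $z=t\varepsilon_\Sigma$ on $\Sigma'$ for some $t\ne0$.

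Admissibility gives $C\subseteq F'\setminus B\subseteq F$ and $\Fac(F'\setminus C)=\Sigma'$. Hence $a+b\in\NN^n$ and $F'\setminus C\subseteq\supp(a+b)\subseteq F'$, so that
\[
\Fac(\supp(a+b))=\Ch(F')=\Sigma'.
\]
The function $\varepsilon_\Sigma z$ equals $t$ on $\Sigma'$ and vanishes elsewhere. Thus $\varepsilon_\Sigma x^b\cdot zx^a=tx^{a+b}\in R$. If instead $z$ vanishes on $\Sigma$, the product is zero. So $\varepsilon_\Sigma x^b$ maps $\omega_R$ into $R$, and (2) holds. These maps are linearly independent, since distinct sheets at $B$ are disjoint.
\end{proof}

\begin{proposition}\label{formula}
The ideal $\tr(\omega_R)$ is generated by the monomials $x_Fx_B/x_C$, where $(B,\Sigma,C)$ is admissible and some chamber of $\Sigma$ lies on a cycle at $F$.
\end{proposition}

\begin{proof}
The trace is spanned by the values of homogeneous maps on homogeneous elements, hence by the monomials $x^{a+b}$ of Proposition~\ref{dual}(2). Each of them is a multiple of the one with $a=e_F$ and $b=e_B-e_C$.
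\end{proof}

For a single monomial, the set $C$ need not be searched for, and one facet suffices.

\begin{corollary}\label{test}
Let $x^m$ be a nonzero monomial of $R$ with support $M$, and fix $G\in\Fac(M)$. Then $x^m\in\tr(\omega_R)$ if and only if $M$ is good and there are $A,B\subseteq M$ such that $x_Ax_B$ divides $x^m$ and
\begin{itemize}
\item[(a)] $G$ lies on a cycle at $A\cup c(M)$;
\item[(b)] $(B,\Sigma,c(M))$ is admissible, where $\Sigma$ is the sheet at $B$ containing $G$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) and (b) hold, then $x_Ax_B\in\tr(\omega_R)$ by Proposition~\ref{formula}.

Conversely, write $m=a+b$ as in Proposition~\ref{dual}(2), and put $F'=F\cup B$. Since $F'\setminus C\subseteq M\subseteq F'$, the set $\Fac(M)$ is a closed orientable sheet at $F'$, contained in $\Sigma$, on which $z$ is nowhere zero. By Lemma~\ref{sheets}(2), $\overline M=F'$. For a face $F''\supseteq F'$, every sheet at $F''$ is closed and contained in $\Sigma$, so it equals $\Fac(F'')$ by $(*)$. Thus $M$ is good.

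Moreover, $c(M)=F'\setminus M\subseteq C\subseteq F$, so (b) holds. Put $A=F\cap M$. Then $A\cup c(M)=F$, so (a) holds. Finally, $A\cup B\subseteq M$, and $m_v\ge2$ for $v\in A\cap B$. Hence $x_Ax_B$ divides $x^m$.
\end{proof}

\begin{proposition}\label{products}
If $M$ is contained in a chamber $G$ with $W(G)=\emptyset$, the image of $\tr(\omega_R)$ in $\kk[x_v:v\in M]$ is a product of two squarefree monomial ideals. Every such product occurs for some shellable complex.
\end{proposition}

\begin{proof}
A good subset $M'$ of $M$ has $c(M')=\emptyset$ by Lemma~\ref{good}(1). By Proposition~\ref{formula} and Corollary~\ref{test}, the image is therefore the product of the ideals
\begin{equation}\label{ab}
(x_A: A\subseteq M,\ G\text{ lies on a cycle at }A)
\quad\text{and}\quad
(x_B: B\subseteq M,\ (B,\Sigma_B,\emptyset)\text{ is admissible}),
\end{equation}
where $\Sigma_B$ is the sheet at $B$ containing $G$.

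Now let $\mathfrak a,\mathfrak b\subseteq\kk[x_1,\dots,x_r]$ be squarefree monomial ideals. Put $M=[r]$ and $G=[r+2]$. The sets $G_T=T\cup\{v':v\in G\setminus T\}$, for $T\subseteq G$, are the facets of the boundary $P$ of a cross-polytope. Let $\Delta_0$ be generated by the $G_T$ such that $T\not\subseteq M$ or $x_T\in\mathfrak a$. (This is a form of the Bier ball construction; see \cite{Mu}.) These sets $T$ are closed under taking supersets. Hence listing the $G_T$ by decreasing $|T|$ is a shelling, in which the minimal new face of $G_T$ is its set of primed vertices. No ridge of $G$ is free in $\Delta_0$.

For each $B\subseteq M$ with $x_B\notin\mathfrak b$, consider the ridge $\rho_B=G_{B+(r+1)}\setminus\{r+1\}$ of $\Delta_0$. It satisfies $\rho_B\cap M=B$. Attach two chambers along $\rho_B$, each with a new vertex of its own. The resulting complex $\Delta$ is shellable, hence normal.

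Let $A\subseteq M$. A new chamber containing $A$ has a free ridge containing $A$, obtained by deleting $(r+2)'$. So the elements of $Z(A)$ are supported on $\Delta_0$. Since $\lk_PA$ is a sphere, $G$ lies on a cycle at $A$ if and only if $G_T\in\Delta_0$ for all $T\supseteq A$, that is, if and only if $x_A\in\mathfrak a$.

Let $B\subseteq M$. If $x_B\notin\mathfrak b$, the sheet at $B$ has the ridge $\rho_B$, which lies in at least three chambers. If $x_B\in\mathfrak b$, no new chamber contains $B$, so the sheet at $B$ inherits an orientation from $P$. By Lemma~\ref{normal}, the ideals in \eqref{ab} are $\mathfrak a$ and $\mathfrak b$.
\end{proof}

\section{The canonical trace and the powers of its radical}\label{s4}

We keep the notation $J=\sqrt{\tr(\omega_R)}$.

\begin{proposition}\label{cube}
Let $M_1,M_2,M_3$ be good faces contained in a chamber $G$, and put $W=W(G)$.
\begin{enumerate}
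\item $x_{M_1}x_{M_2}x_{M_3}\in\tr(\omega_R)$.
\item If $M_2\setminus M_1$ is contained in $W$ or is disjoint from $W$, then $x_{M_1}x_{M_2}\in\tr(\omega_R)$.
\end{enumerate}
Moreover, a nonzero monomial belongs to $J$ if and only if its support is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{good}(1), $c(M_i)=W\setminus M_i$. So the face $B$ of Proposition~\ref{twogood} is
\[
B=\bigl((M_1\cup M_2)\setminus W\bigr)\cup(M_1\cap M_2\cap W).
\]
The chamber $G$ lies on a cycle at $\overline{M_3}=M_3\cup W$, by Lemma~\ref{sheets}(4). By Propositions~\ref{twogood} and \ref{formula}, the trace contains
\[
u(M_1,M_2,M_3):=\frac{x_{M_3\cup W}\,x_B}{x_{W\setminus M_1}}
=x_{M_3\setminus W}\cdot x_{(M_1\cup M_2)\setminus W}\cdot x_{M_1\cap W}\cdot x_{M_1\cap M_2\cap W}.
\]
The product of the last three factors divides $x_{M_1}x_{M_2}$. This proves (1).

If $M_2\setminus M_1\subseteq W$, then $(M_1\cup M_2)\setminus W=M_1\setminus W$, and $u(M_1,M_2,M_2)$ divides $x_{M_1}x_{M_2}$. If $M_2\setminus M_1$ is disjoint from $W$, then $M_2\cap W\subseteq M_1\cap W$, and
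\[
u(M_2,M_2,M_1)=x_{M_1\setminus W}\,x_{M_2\cap W}\,x_{M_2}
\]
divides $x_{M_1}x_{M_2}$. This proves (2).

In particular $x_M^2\in\tr(\omega_R)$ for every good face $M$. Together with Corollary~\ref{test}, this gives the last assertion.
\end{proof}

\begin{example}\label{counter}
Let $\Delta$ be the complex on ten vertices with facets
\[
G=pquw,\qquad p'quw,\quad pq'uw,\qquad p'qwy_1,\quad p'qwy_2,\qquad pq'uy_3,\quad pq'uy_4 .
\]
Each facet after the first is attached along a ridge and has one new vertex. So $\Delta$ is shellable, with $d=4$. The links of $pw$ and of $qu$ are paths with two edges. These faces are therefore good, and $x_G=x_{pw}x_{qu}\in J^2$.

Suppose that $x_G\in\tr(\omega_R)$. Since $c(G)=\emptyset$, Corollary~\ref{test} gives disjoint sets $A,B\subseteq G$ such that $G$ lies on a cycle at $A$ and the sheet $\Fac(B)$ is orientable. The ridges $pqw$ and $pqu$ are free, so $A\supseteq\{u,w\}$. The link of $uw$ is the path $p',q,p,q'$, which has no cycle. So $A$ also contains $p$ or $q$, and hence $B\subseteq\{q\}$ or $B\subseteq\{p\}$. Then $B$ lies in one of the ridges $p'qw$ and $pq'u$. Each of these lies in three chambers, contradicting orientability. Hence $J^2\not\subseteq\tr(\omega_R)$, over any field.
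\end{example}

\begin{corollary}\label{radical}
The ideal $\tr(\omega_R)$ is radical if and only if every minimal good face $M$ has a partition $M=A\sqcup B$ satisfying conditions \textup{(a)} and \textup{(b)} of Corollary~\ref{test}.
\end{corollary}

\begin{proof}
By Proposition~\ref{cube}, the trace is radical if and only if it contains $x_M$ for every minimal good face $M$. Apply Corollary~\ref{test}. The sets $A$ and $B$ it provides are disjoint. Their union is good, because $x_Ax_B\in\tr(\omega_R)$, so it equals $M$.
\end{proof}

Cohen--Macaulay rings with radical canonical trace are the CTR rings of Miyazaki \cite{Mz}, so Corollary~\ref{radical} classifies the CTR Stanley--Reisner rings. One more proposition is needed for Theorem~\ref{B}(Z) and Corollary~\ref{C}.

\begin{proposition}\label{linear}
Let $\Sigma$ be an orientable sheet at $F$, and suppose that $F+v$ is good for every $v\in V(\Sigma)$. Then $x_F^2x_v\in\tr(\omega_R)$ for every $v\in V(\Sigma)$.
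\end{proposition}

\begin{proof}
Fix $v\in V(\Sigma)$ and put $M=F+v$. Then $\Fac(M)\subseteq\Sigma$, by Lemmas~\ref{good}(2) and \ref{sheets}(1). We follow the two cases of Lemma~\ref{constant}. In each we exhibit an admissible triple and a face for which the monomial of Proposition~\ref{formula} is $x_F^2x_v$.

Suppose first that $W(G)\setminus F=W_0$ for all $G\in\Sigma$. By Lemma~\ref{sheets}(3), $\Sigma$ is a closed orientable sheet at $F\cup W_0$. So all its members lie on a cycle at $F\cup W_0$. Also $c(M)=W_0\setminus\{v\}$.
\begin{itemize}
\item If $v\notin W_0$, use $(M,\Fac(M),W_0)$ and the face $F\cup W_0$.
\item If $v\in W_0$, use $(F,\Sigma,c(M))$ and the face $F\cup W_0$. To check $(*)$, let $\Sigma'\subseteq\Sigma$ be a closed sheet at $F'\supseteq F$. Then $W_0\subseteq F'$, so $M\subseteq F'\setminus c(M)$. Hence $\Fac(F'\setminus c(M))=\Fac(F')=\Sigma'$.
\end{itemize}

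Now suppose that $\Sigma$ gives a path with at least three edges in $\lk F$. By \eqref{basic}, if $w$ is an inner vertex of the path, both chambers containing $F+w$ lie on a cycle at $F+w$.
\begin{itemize}
\item If $v$ is an end of the path, with neighbour $w$, then $c(M)=\{w\}$. Use $(M,\Fac(M),\{w\})$ and the face $F+w$.
\item If $v$ is an inner vertex, use $(F,\Sigma,\emptyset)$ and the face $M$. To check $(*)$, let $\Sigma'\subseteq\Sigma$ be a closed sheet at $F'\supseteq F$. Since $\Sigma$ is not closed, $F'\ne F$. So $F'$ is good, and $\Fac(F')=\Sigma'$.\qedhere
\end{itemize}
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{A}]
Part (X) is Proposition~\ref{formula}. Part (Y) follows from it and Lemma~\ref{normal}, since the choice $C=c(B)$ gives a monomial dividing those given by smaller $C$. Part (Z) is Proposition~\ref{products}.
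\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(X) By Proposition~\ref{cube}, $J$ is generated by the $x_M$ with $M$ good. A product of three such monomials is either zero or supported in a chamber. In the second case it lies in the trace by Proposition~\ref{cube}(1).

(Y) Suppose that $M_1,M_2$ are good and $x_{M_1}x_{M_2}\notin\tr(\omega_R)$. Then $M_1\cup M_2$ lies in a chamber $G$. By Proposition~\ref{cube}(2), each of the disjoint sets $M_1\setminus M_2$ and $M_2\setminus M_1$ meets both $W(G)$ and its complement. Hence $d\ge4$ and $\Delta$ has a free ridge.

Example~\ref{counter} gives the required complex for $d=4$. For larger $d$, take iterated cones over it. Coning preserves shellability and adjoins a variable to $R$. Both $\tr(\omega_R)$ and $J$ extend to the polynomial ring (see \cite[Lemma 1.5]{HHS}), so the non-inclusion persists.

(Z) Assume (1). If a face $F$ is not good, then it has no good subset. So every nonzero monomial of $\tr(\omega_R)=J^2$ has degree at least two in the variables outside $F$.

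Suppose that a ridge $\rho$ lies in at least three chambers, and let $G$ be one of them. Then $\rho$ is not good. But \eqref{basic} and the triple $(G,\{G\},\emptyset)$ give $x_\rho x_G\in\tr(\omega_R)$, a contradiction.

Next suppose that there is an orientable sheet $\Sigma$ at a face $F$ that is not good, and choose $F$ maximal with this property. Since $F$ is not a chamber, $V(\Sigma)\ne\emptyset$. By Lemma~\ref{sheets}(1) and maximality, $F+v$ is good for every $v\in V(\Sigma)$. Proposition~\ref{linear} gives $x_F^2x_v\in\tr(\omega_R)$, again a contradiction. Thus (2) holds.

Now assume (2). We first show that $W(G)=W(G')$ whenever $G,G'$ are adjacent along a ridge $\rho$. Let $w\in W(G)$. Since $\rho$ is not free, $w\in\rho$. The sheet at $F=\rho\setminus\{w\}$ containing $G$ is a path or a cycle, hence orientable, so $F$ is good. By Lemma~\ref{good}(1), $w\in c(F)\subseteq W(G')$. Thus $W(\cdot)$ is constant on every sheet. By Lemma~\ref{sheets}(3) and condition (2), we obtain:
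\begin{equation}\label{strip}
\text{if $G$ belongs to an orientable sheet at $F$, then $F\setminus W(G)$ is good.}
\end{equation}

Let $x_Fx_B/x_C$ be a generator as in Proposition~\ref{formula}, and let $G\in\Sigma$ lie on a cycle at $F$. The face $B$ is good by (2). By Lemma~\ref{sheets}(4), the sheet at $F$ containing $G$ is orientable, so $F\setminus W(G)$ is good by \eqref{strip}. Since $C\subseteq W(G)$, the generator is divisible by $x_{F\setminus W(G)}\,x_B$, which lies in $J^2$. Hence $\tr(\omega_R)\subseteq J^2$.

Conversely, let $M_1,M_2$ be good faces in a chamber $G$. By \eqref{strip}, the faces $M_i\setminus W(G)$ are good. By Proposition~\ref{cube}(2), the trace contains $x_{M_1\setminus W(G)}\,x_{M_2\setminus W(G)}$, which divides $x_{M_1}x_{M_2}$. Hence $J^2\subseteq\tr(\omega_R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
By Proposition~\ref{cube}, $J\supseteq\MM$ if and only if every vertex is good, and $\tr(\omega_R)=R$ if and only if $\emptyset$ is good. So we assume that all vertices are good and that $\emptyset$ is not. It suffices to prove the formula for the trace and the last assertion.

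If $d=1$, then $n\geq3$. Corollary~\ref{test} with $A=\emptyset$ and $B=\{v\}$ gives $\tr(\omega_R)=\MM$.

Let $d\ge2$. Every ridge is nonempty, hence good, so it lies in at most two chambers. Since each $\Fac(\{v\})$ is a sheet, the sheets at $\emptyset$ are the sets $\Sigma_i$ of facets of the components $\Delta_i$. If $\Sigma_i$ is orientable, then $\MM_i\subseteq\tr(\omega_R)$ by Proposition~\ref{linear}.

Suppose that $\Sigma_i$ is not orientable. By Lemma~\ref{constant}, $W(G)$ is a constant set $W_0$ for $G\in\Sigma_i$. A vertex $w\in W_0$ would give $\Sigma_i=\Fac(\{w\})$, which is orientable by Lemmas~\ref{good}(2) and \ref{sheets}(3). So $W_0=\emptyset$, and $\Delta_i$ is a non-$\kk$-orientable pseudomanifold. Proposition~\ref{cube}(2) gives $\MM_i^2\subseteq\tr(\omega_R)$.

If a vertex $v$ of this $\Delta_i$ had $x_v\in\tr(\omega_R)$, then $c(\{v\})=\emptyset$, and one of the sets $A,B$ of Corollary~\ref{test} would be empty. In either case $\Sigma_i$ would be orientable; for $A=\emptyset$ use Lemma~\ref{sheets}(4). Since the trace is a proper monomial ideal, the formula follows.

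Finally, let $\Delta$ be connected with trace $\MM$. Then $d\geq2$ and $\Sigma_1$ is orientable. If $W(G)$ were a constant set $W_0$, then $\Sigma_1$ would be a closed orientable sheet at $W_0=\overline\emptyset$, and $\emptyset$ would be good. By Lemma~\ref{constant}, $\Delta$ is therefore a path with at least three edges. Conversely, in such a path every vertex is good and $\emptyset$ is not, so the formula gives $\tr(\omega_R)=\MM$.
\end{proof}

\end{document}
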